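\documentclass[10pt]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tO}{\tilde O}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}

\title{Exact Asymptotics and a Limit Law\\ for the Number of 2-Optimal Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number $Z_n$ of 2-optimal tours in the complete graph with independent uniform edge weights up to a factor $1+o(1)$, both in expectation and with high probability. The expectation is $(K+o(1))\,n^{-3/4}c^n\ee^{\beta\sqrt n}\sqrt{n!}$ with $c\approx0.5976$, which proves a conjecture of Manthey and van Rhijn in a sharp form. Typical instances have far fewer 2-optimal tours: $\log Z_n$ is asymptotically normal with centre $\log\E Z_n-\frac12\sigma^2\sqrt n$ and variance $\sigma^2\sqrt n$, for an explicit $\sigma>0$. Up to an additive $o(1)$, its fluctuations are an explicit sum over edges, two-edge paths and four-cycles. Hence $Z_n$ can be computed within a factor $1+o(1)$ in polynomial time, with high probability.
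\end{abstract}

\section{Introduction}

An instance of the Travelling Salesperson Problem (TSP) puts a weight $w_e$ on every edge of the complete graph on $n$ vertices, and asks for a tour $T$ of least total weight $w(T)$. A standard way to find a good tour is the 2-opt heuristic: as long as some exchange of two edges for two others gives a lighter tour, make that exchange. The tours at which this process stops are called \emph{2-optimal}. They are the sinks of the transition graph of the heuristic, and their number is a basic measure of how rugged its search space is.

Manthey and van Rhijn~\cite{MvR} proved that computing this number is \#P-complete. They also studied the number $Z_n$ of 2-optimal tours when the weights are independent and uniform on $[0,1]$, a model in which Engels and Manthey~\cite{EM} had bounded the approximation ratio of 2-opt. They showed that $\E Z_n=O(1.2098^n\sqrt{n!})$ when $n-1$ is a power of two, and we know of no better published bound. They conjectured that $\E Z_n=O(\sqrt{n!})$ for all $n$, and left lower bounds open.

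Sharper results are known for other random structures. Addario-Berry, Devroye, Lugosi and Oliveira~\cite{ADLO} found the exponential growth rate of the expected number of local optima of the Sherrington--Kirkpatrick model. Janson~\cite{J94} proved normal and log-normal limit laws for the number of Hamiltonian cycles in dense random graphs, where the fluctuations come from the numbers of edges and of two-edge paths. The small subgraph conditioning method of Robinson and Wormald~\cite{RW,J95} explains such fluctuations by short cycles, and Abbe, Li and Sly~\cite{ALS} used a dense version of it for the symmetric perceptron. Wee and Mao~\cite{WM} obtained a limit law for planted matchings through the cluster expansion.

In this paper we reach this level of precision for 2-optimal tours. The added difficulty is that 2-optimality is not decided by the $n$ edges of a tour. It consists of about $n^2/2$ dependent inequalities, so any two tours interact through almost every edge of the graph.

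\subsection*{Results}

Let $a\approx0.6120$ be the unique positive number for which
\[
 \rho(x)=2a\,\ee^{-x^2/2-ax}\qquad(x\ge0)
\]
is a probability density. Let $X,X'$ be independent with density $\rho$, and put $u(y)=\E(X+X'-y)_+$. Our constants are
\[
 c=\frac{\ee^{(a^2-1)/2}}{2a}\approx0.5976,\qquad
 \beta=\frac12\int_0^\infty u^2,\qquad
 \sigma^2=2\int_0^\infty(\rho-u)^2 .
\]
Lemma~\ref{lem:const} shows that $c<1$ and $\sigma>0$; no proof uses a numerical value. All limits are taken as $n\to\infty$ through all integers. We begin with the expectation.

\begin{thm}\label{thm:mean}
There is a constant $K>0$ such that
\[
 \E Z_n=(K+o(1))\,n^{-3/4}\,c^n\,\ee^{\beta\sqrt n}\,\sqrt{n!}.
\]
\end{thm}

In particular, the conjecture of~\cite{MvR} holds. The expectation is, however, dominated by rare instances. Our main result is an asymptotic formula for $Z_n$ itself. It involves three explicit functions $S_1$, $S_2$ and $S_4$ of the weights, defined in~\eqref{eq:S}. They are sums over the edges, the two-edge paths and the four-cycles of the graph, respectively.

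\begin{thm}\label{thm:main}
There are constants $K',\tau>0$ such that
\[
 Z_n=(K'+o_P(1))\,n^{-3/4}\,c^n\,\ee^{(\beta-\sigma^2/2)\sqrt n}\,\sqrt{n!}\;\exp(S_1+S_2+S_4),
\]
where $n^{-1/4}S_1\to\cN(0,\sigma^2)$ and $S_2+S_4\to\cN(0,\tau^2)$ in distribution. In particular,
\[
 \frac{\log Z_n-\log\E Z_n+\frac12\sigma^2\sqrt n}{\sigma n^{1/4}}\longrightarrow\cN(0,1)\quad\text{in distribution.}
\]
\end{thm}

Here $o_P(1)$ denotes a term that tends to zero in probability. The constants $K$, $K'$ and $\tau$ are given by finitely many finite-dimensional integrals. The formula has an algorithmic consequence, which contrasts with the hardness of exact counting.

\begin{cor}\label{cor:alg}
There is a deterministic polynomial-time algorithm that, given the weights, returns a number $\hat Z_n$ with $\hat Z_n/Z_n\to1$ in probability.
\end{cor}

The proof also shows how the lengths of the 2-optimal tours are distributed within a single instance.

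\begin{thm}\label{thm:length}
There is a constant $a_0$ such that the empirical distribution of $w(T)-a\sqrt n$ over all 2-optimal tours $T$ converges weakly, in probability, to $\cN\bigl(a_0,\frac{1-2a^2}{2-2a^2}\bigr)$.
\end{thm}

\section{Preliminaries}

\subsection{Notation and Definitions}

Logarithms are natural, $\tO(\cdot)$ hides powers of $\log n$, and $C$ is a constant that may change between occurrences. Inner products and $\|\cdot\|$ refer to $L^2([0,\infty)^d)$ with Lebesgue measure. We set
\[
 \eps=n^{-1/2},\qquad\Lambda=\log n,\qquad y_e=\sqrt n\,w_e .
\]
From now on, ``weight'' means the rescaled weight $y_e$. Its law is $\nu(\mathrm dy)=\eps\dd y$ on $[0,\sqrt n]$.

We regard a tour as a cyclic permutation $T$ of $[n]$, so each undirected tour occurs twice. We also write $T$ for its set of edges, and call the other edges \emph{chords}. For $e=\{i,j\}$, let $Te=\{Ti,Tj\}$. Let $x_i$ and $\bar x_i$ be the weights of the tour-edges leaving and entering $i$. Then $T$ is 2-optimal if and only if
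\begin{equation}\label{eq:constraint}
 y_e+y_{Te}\ge x_i+x_j\qquad\text{for every chord }e=\{i,j\}.
\end{equation}
We write $\one_T$ for the indicator of this event. Each chord occurs in two of these \emph{constraints}, and the constraints link the chords into cycles of length at least $n/2$.

Define
\[
 \phi=2(\rho-u),\qquad u_x(y)=\E(x+X-y)_+-u(y),\qquad r=\|\rho\|^2 .
\]
Thus $\sigma^2=\frac12\|\phi\|^2$ and $\E u_X(y)=0$.

\begin{lemma}\label{lem:const}
The number $a$ is well defined. Moreover, $\E X=a$, $\Var X=1-2a^2$, $\int\phi=0$, $c<\ee^{-1/4}$ and $\sigma>0$.
\end{lemma}

\begin{proof}
Let $\rho_s$ be the density on $[0,\infty)$ proportional to $\ee^{-x^2/2-sx}$. Its mean is positive, continuous and decreasing in $s$, so it equals $s$ for exactly one $s>0$. Integrating $\rho_s'=-(x+s)\rho_s$ shows that this happens exactly when $\rho_s(0)=2s$. This defines $a$ and gives $\E X=a$. Integrating $(x\rho)'$ gives $\E X^2=1-a^2$, so $\int u=\frac12\E(X+X')^2=1$.

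Since the variance is positive, $a^2<\frac12$. Since $\rho\le2a$, we have $a=\E X\ge1/(4a)$, so $a\ge\frac12$. Hence $c<\ee^{-1/4}$. Finally, $\rho'(0)=-2a^2\ne-1=u'(0)$, so $\sigma>0$.
\end{proof}

To define the statistics in Theorem~\ref{thm:main}, let
\[
 P(y,z)=\rho(y)\rho(z),\quad A(y,z)=\rho(y)u_y(z),\quad A^*(y,z)=A(z,y),\quad B(y,z)=\E[u_X(y)u_X(z)],
\]
and put
\begin{align*}
 \kappa_2&=2(B-P-A-A^*),\\
 \kappa_4(z_1,\dots,z_4)&=-2\rho(z_1)\rho(z_3)\one[z_2+z_4<z_1+z_3]-2\rho(z_2)\rho(z_4)\one[z_1+z_3<z_2+z_4].
\end{align*}
A \emph{wedge} is a path with two edges, and a \emph{square} is a cycle with four edges. For a wedge or square $H$ with edges $e_1,\dots,e_d$ in order, let
\[
 s_H(y)=\eps^2\int\kappa_d\dd\bigl((\delta_{y_{e_1}}-\nu)\otimes\dots\otimes(\delta_{y_{e_d}}-\nu)\bigr).
\]
This is $\eps^2\kappa_d$ evaluated at the weights of $H$ and centred in each variable. We define
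\begin{equation}\label{eq:S}
 S_1=\eps\sum_e\phi(y_e),\qquad S_2=\sum_{\text{wedges }H}s_H(y),\qquad S_4=\sum_{\text{squares }H}s_H(y).
\end{equation}
Write $S=S_2+S_4$ and $\tau^2=\tau_2^2+\tau_4^2$, where
\[
 \tau_2^2=\tfrac12\|\kappa_2\|^2,\qquad
 \tau_4^2=\tfrac18\|\kappa_4\|^2=\tfrac12\E\bigl[\rho(X)\rho(X')(X+X')^2\bigr].
\]
Since $t_+\le\ee^t$ and $\one[t>0]\le\ee^t$, and $\rho$ has a Gaussian tail,
\begin{equation}\label{eq:decay}
 |\phi(y)|\le C\ee^{-y},\qquad|\kappa_d(z)|\le C\ee^{-z_1-\dots-z_d},\qquad
 |s_H(y)|\le C\eps^2\prod_{e\in H}(\ee^{-y_e}+\eps).
\end{equation}

We ignore errors that are $n^{-\omega(1)}$. In particular, we do not distinguish integrals of $\phi$ over $[0,\sqrt n]$ and over $[0,\infty)$. We also say that a variable with values in $[0,\Lambda]$ \emph{has law $\rho$} if its law is within total variation distance $n^{-\omega(1)}$ of $\rho$.

\subsection{Sums of Local Functions}

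Suppose that $V=\sum_\alpha V_\alpha$ is a sum of functions of independent variables. If each term shares variables with fewer than $\Delta$ others and $|V_\alpha|\le1/(2\Delta)$, then
\begin{equation}\label{eq:holder}
 \log\E\,\ee^{V-\E V}\le\Delta\sum_\alpha\Var V_\alpha .
\end{equation}
To see this, follow Janson~\cite{J04}: split the terms into $\Delta$ classes of independent terms, apply H\"older's inequality, and use $\ee^t\le1+t+t^2$ for $|t|\le1$.

Consider a graph on $[n]$ with maximum degree at most four. Random weights on its edges are \emph{standard} if they are independent, lie in $[0,\Lambda]$, and have uniformly bounded moments of each order. Below, $g$ ranges over a fixed finite family of functions of polynomial growth, each applied to boundedly many weights.
\begin{itemize}
\item A \emph{linear sum} has $O(n)$ terms $\eps g$, and each weight occurs in $O(1)$ terms.
\item A \emph{quadratic sum} has $O(n^2)$ terms $\eps^3g$, and each weight occurs in $O(n)$ terms.
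\end{itemize}
A \emph{local sum} is a linear sum plus a quadratic sum.

\begin{lemma}\label{lem:local}
For standard weights, the following hold.
\begin{enumerate}
\item[(a)] If $V$ is a local sum, then $\E\,\ee^{q(V-\E V)}=O(1)$ for each fixed real $q$. In particular, $\eps(V-\E V)=o_P(1)$.
\item[(b)] Finitely many centred linear sums whose covariances converge are jointly asymptotically normal.
\item[(c)] Let $\xi_i$ be a $d$-tuple of weights of edges at $i$, with law $\rho^{\otimes d}$ for all but $O(\sqrt n)$ vertices $i$. Let $f(\xi,\xi')$ be symmetric and of polynomial growth. Let $f_0$ be its mean under $\rho^{\otimes2d}$, and let $f_0+f_1(\xi)$ be the mean of $f(\xi,\cdot)$ under $\rho^{\otimes d}$. Then
\[
 \eps^3\sum_{i<j}f(\xi_i,\xi_j)=\tfrac12f_0\sqrt n+\eps\sum_if_1(\xi_i)+o_P(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply~\eqref{eq:holder} to the two parts of $V$, with $\Delta=O(1)$ and $\Delta=O(n)$, and use the Cauchy--Schwarz inequality. For (b), a joint cumulant of terms vanishes unless the terms are connected through shared variables. So each cumulant of order $j\ge3$ of the sums is $O(n\eps^j)=o(1)$, as in~\cite{J88}.

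For (c), let $f_2(\xi,\xi')=f(\xi,\xi')-f_0-f_1(\xi)-f_1(\xi')$. The expectation of $f_2(\xi_i,\xi_j)f_2(\xi_k,\xi_l)$ vanishes unless each of the four indices is exceptional, or is equal or adjacent to another of them. There are $O(n^2)$ such quadruples. Hence $\eps^3\sum_{i<j}f_2(\xi_i,\xi_j)$ has second moment $O(1/n)$, and the other terms give the formula.
\end{proof}

\subsection{Cluster Expansion}

Consider finitely many \emph{sites} that carry independent random variables, and bounded \emph{factors} $g_\alpha$, each a function of one or two sites. Assume that each site belongs to at most six factors. A \emph{polymer} $\gamma$ is a nonempty set of factors that is connected through shared sites. Its value is $z(\gamma)=\E\prod_{\alpha\in\gamma}g_\alpha$.

A \emph{cluster} is a tuple $(\gamma_1,\dots,\gamma_k)$ of polymers, possibly repeated, such that the graph on $[k]$ joining polymers with a common site is connected. Its \emph{value} is $\frac1{k!}\sum_G(-1)^{|E(G)|}\prod_iz(\gamma_i)$, where $G$ runs over the connected spanning subgraphs of that graph. The value is $z(\gamma_1)$ for $k=1$ and $-\frac12z(\gamma_1)z(\gamma_2)$ for $k=2$.

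\begin{lemma}\label{lem:cluster}
There is an absolute constant $p_0>0$ with the following property. Let $p\le p_0$, and suppose that each polymer has an integer \emph{order} $\ord(\gamma)\ge|\gamma|/4$ with $|z(\gamma)|\le p^{\ord(\gamma)}$. Let the order of a cluster be the sum of the orders of its polymers. Then $\log\E\prod_\alpha(1+g_\alpha)$ is the sum of the values of all clusters. The clusters of order at least $j$ that contain a given site have total absolute value at most $(p/p_0)^j$.
\end{lemma}

\begin{proof}
Expanding the product gives the sum of $\prod z(\gamma)$ over all sets of site-disjoint polymers. We use the Koteck\'y--Preiss theorem~\cite{KP} in the form of~\cite[Theorem~1]{U}, with size function $|\gamma|$. It implies the following. If $\sum_{\gamma\ni e}|z(\gamma)|\ee^{|\gamma|}\le\frac12$ for every site $e$, then the cluster series converges absolutely to the logarithm, and the clusters containing a given site have total absolute value at most $\frac12$.

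At most $C^s$ polymers with $s$ factors contain a given site. So for small $p_0$ the condition holds with $p_0^{\ord(\gamma)}$ in place of $|z(\gamma)|$. Returning to $z$ gains a factor of at most $(p/p_0)^j$ on every cluster of order at least $j$.
\end{proof}

Our sites will be edges, and we use two kinds of factors. The constraint~\eqref{eq:constraint} gives the factor $-\one[y_e+y_{Te}<x_i+x_j]$, where $x\in[0,\Lambda]^n$ is fixed. A \emph{tilt} is a factor $-\eps\phi(y_e)$. A site is either \emph{free}, with law $\nu$, or \emph{pinned} at a fixed weight. Every constraint that we use as a factor contains a free site, and every site lies in at most four constraints. We set
\[
 \ord(\gamma)=\#\{\text{free sites of }\gamma\}+\#\{\text{tilts in }\gamma\}.
\]
In $|z(\gamma)|$, each tilt contributes at most $C\eps$, and each free site contributes at most $\int\min(1,\ee^{2\Lambda-y})\,\nu(\mathrm dy)$. Hence Lemma~\ref{lem:cluster} applies with $p=3\eps\Lambda$. The clusters of order at least $j$ at a given site therefore contribute $\tO(\eps^j)$.

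\section{Expected Number of 2-Optimal Tours}

As in~\cite{MvR}, we first condition on the weights $x$ of the tour-edges. There, only constraints with disjoint chords are kept. We keep all constraints and treat their dependence with Lemma~\ref{lem:cluster}. For later use, we also allow the extra factor
\[
 \Theta=\prod_e\bigl(1-\eps\phi(y_e)\bigr),
\]
where the product runs over all edges. Let $\theta=\ee^{a^2/2}/(2a)=c\sqrt\ee$. For $t\in\{0,1\}$ and $x\in[0,\Lambda]^n$, define $R_t(x)$ by
\begin{equation}\label{eq:R}
 \E[\Theta^t\one_T\mid x]=\theta^n\,\ee^{(\beta-t\sigma^2)\sqrt n}\,R_t(x)\prod_i\rho(x_i).
\end{equation}

\begin{lemma}\label{lem:R}
For $t\in\{0,1\}$, there are a constant $\omega_t$ and a function $g_t$ of polynomial growth, with $\E g_t(X,X')=0$, such that the following holds. Put
\[
 G_1=\eps\sum_i(x_i-a)=w(T)-a\sqrt n,\qquad G_2=\eps\sum_ig_t(\bar x_i,x_i).
\]
Let $x$ be standard, and suppose that all but $m$ of its entries have law $\rho$. Then $\E R_t^q\le\ee^{O(1+\eps m)}$ for each fixed $q>0$. If $m=O(\sqrt n)$, then
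\[
 \log R_t=\omega_t-\tfrac12G_1^2+G_2+o_P(1).
\]
\end{lemma}

\begin{proof}
Take the chords as free sites. The factors are the constraints and, if $t=1$, one tilt on each chord. The clusters of order at least five contribute $\tO(n^2\eps^5)=\tO(\eps)$.

The clusters of order two are the single factors. As $\int\phi=0$, their sum is
\[
 -\frac{\eps^2}2\sum_{\{i,j\}\notin T}(x_i+x_j)^2
 =-\frac12\sum_ix_i^2-\frac1{2n}\Bigl(\sum_ix_i\Bigr)^2+\frac1n\sum_i(2x_i^2+x_i\bar x_i).
\]
The first two terms on the right add up to $n\log\theta+\sum_i\log\rho(x_i)-\frac12G_1^2$.

The clusters of order three are the polymers with two factors. With $\xi_i=(\bar x_i,x_i)$, their sum is $\eps^3\sum_{i<j}f(\xi_i,\xi_j)+\tO(\eps)$, where
\begin{align*}
 f(\xi_i,\xi_j)={}&\int_0^\infty(x_i+x_j-y)_+(\bar x_i+\bar x_j-y)_+\dd y\\
 &+t\int_0^\infty\phi(y)\bigl[(x_i+x_j-y)_++(\bar x_i+\bar x_j-y)_+\bigr]\dd y .
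\end{align*}
The clusters of order four give $\eps$ times a quadratic sum. Finally, the tour-edges contribute $-t\sum_i\bigl(\eps\phi(x_i)+\frac12\eps^2\phi(x_i)^2\bigr)+O(\eps)$ to $\log\Theta^t$. Altogether,
\begin{equation}\label{eq:logR}
 \log R_t=-\tfrac12G_1^2+V-(\beta-t\sigma^2)\sqrt n+\eps V'+\tO(\eps),
\end{equation}
where $V=\eps^3\sum_{i<j}f(\xi_i,\xi_j)-t\eps\sum_i\phi(x_i)$ and $V'$ is a local sum.

All chords whose endpoints are far apart on $T$ lie in the same types of clusters. So $\eps\E V'=\omega_t+O((1+m)/n)$ for a constant $\omega_t$. In the notation of Lemma~\ref{lem:local}(c),
\[
 \tfrac12f_0-t\E\phi(X)=\tfrac12\|u\|^2+t\ip{\phi}{u-\rho}=\beta-t\sigma^2 .
\]
Thus $\E V=(\beta-t\sigma^2)\sqrt n+O(\eps(1+m))$. The moment bound now follows from Lemma~\ref{lem:local}(a). The last claim follows from parts (a) and (c), with $g_t(\bar x,x)=f_1(\bar x,x)-t(\phi(x)-\E\phi(X))$.
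\end{proof}

If all $x_i$ have law $\rho$, then Lemma~\ref{lem:local}(b) shows that $G=(G_1,G_2)$ converges to a centred normal vector $(N_1,N_2)$, whose law depends on $t$. For a bounded continuous function $\psi>0$, let
\[
 k_t(\psi)=\E\bigl[\psi(N_1)\exp(\omega_t-\tfrac12N_1^2+N_2)\bigr]\in(0,\infty).
\]

\begin{lemma}\label{lem:first}
For $t\in\{0,1\}$,
\[
 \E[\Theta^t\one_T\,\psi(G_1)]=(k_t(\psi)+o(1))\,(\eps\theta)^n\,\ee^{(\beta-t\sigma^2)\sqrt n}.
\]
The event $\max_ix_i>\Lambda$ accounts for a fraction $o(1)$ of this expectation.
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:R} by $\psi(G_1)$ and integrate against $\eps^n\dd x$ over $[0,\Lambda]^n$. Lemma~\ref{lem:R} gives convergence in distribution and uniform integrability of $\psi(G_1)R_t$. So this part has the stated asymptotics.

Lowering a weight $x_i>\Lambda$ to $\Lambda$ only weakens~\eqref{eq:constraint}, and changes $\Theta$ by a factor of at most two. Hence the remaining part, divided by $(\eps\theta)^n\ee^{(\beta-t\sigma^2)\sqrt n}$, is at most
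\[
 C\int R_t(x)\,\one[\max_ix_i=\Lambda]\dd\rho_*^{\otimes n},\qquad\text{where }
 \rho_*=\rho(x)\one[x\le\Lambda]\dd x+2\sqrt n\,\rho(\Lambda)\delta_\Lambda .
\]
The measure $\rho_*$ has mass $1\pm n^{-\omega(1)}$, and its atom has mass $n^{-\omega(1)}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:R}, the integral is $n^{-\omega(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Take $t=0$ and $\psi=1$ in Lemma~\ref{lem:first}. There are $\frac12(n-1)!$ undirected tours, and Stirling's formula gives
\begin{equation}\label{eq:stirling}
 \tfrac12(n-1)!\,(\eps\theta)^n=\bigl(\tfrac12(2\pi)^{1/4}+o(1)\bigr)\,n^{-3/4}c^n\sqrt{n!}.
\end{equation}
So the theorem holds with $K=\frac12(2\pi)^{1/4}k_0(1)$.
\end{proof}

\section{Typical Number of 2-Optimal Tours}

Heuristically, conditioning a random tour to be 2-optimal multiplies the density of each edge weight by about $1+\eps\phi$. Instances with a large value of $S_1$ therefore dominate the moments of $Z_n$, and the factor $\Theta$ is chosen to cancel this effect.

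Fix $t=1$ and a bounded continuous function $\psi>0$. Write $k=k_1(\psi)$ and $\Psi(x)=\psi(G_1)R_1(x)$, and define
\[
 F_T=\Theta\,\one_T\,\psi(G_1)\,\one[\max_ix_i\le\Lambda],\qquad
 W=\frac1{(n-1)!}\sum_T\frac{F_T}{\E F_T}.
\]
We follow the plan of small subgraph conditioning~\cite{RW,J95}. Sections~\ref{sec:two}--\ref{sec:pairs} show that $\E W^2\le\ee^{\tau^2}+o(1)$. Section~\ref{sec:planted} determines how $W$ is correlated with $S$. Together, these force $W$ to be close to $\ee^{S-\tau^2/2}$.

\subsection{Interaction Between Two Tours}\label{sec:two}

Fix two tours $T$ and $T'$. Primes mark the quantities that belong to $T'$. Let $M=T\cup T'$, viewed as a simple graph, and let $m$ be the number of common edges. The \emph{sign} of a common edge records whether the tours traverse it in the same direction.

Let $h$ be the largest number of vertex-disjoint cycles of length at most $50$ in $M$. Since degrees are bounded, $M$ has $O(h)$ such cycles in total. A vertex is \emph{regular} if the ball of radius $20$ around it contains no cycle and no common edge. The number $b$ of irregular vertices is $O(m+h)$.

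Condition on $x,x'\in[0,\Lambda]^n$. We take the edges outside $M$ as free sites, and the edges of $T\triangle T'$ as pinned sites. The \emph{red} factors are the constraints of $T$ and one tilt on each chord of $T$. The \emph{blue} factors are defined in the same way from $T'$. A pinned site in $T'\setminus T$ thus lies only in red factors, and one in $T\setminus T'$ only in blue factors.

Let $\cE$ be the event that all constraints with two pinned sites hold. Let $\Xi$ be the conditional expectation of $\prod(1+g_\alpha)$ over all other factors. Let $\Xi_T$ be the expectation of the product over all red factors when every chord of $T$ is free, and define $\Xi_{T'}$ likewise. With $I=\log\Xi-\log\Xi_T-\log\Xi_{T'}$, we have
\[
 \E[\Theta^2\one_T\one_{T'}\mid x,x']=\E[\Theta\one_T\mid x]\;\E[\Theta\one_{T'}\mid x']\;\one_\cE\,\ee^I .
\]
Let $\mu$ be the product law with density $\rho$ on each edge of $T\triangle T'$ and $\rho^2/r$ on each common edge, all conditioned on $[0,\Lambda]$. Put $\lambda=r\sqrt n$. By~\eqref{eq:R} and Lemma~\ref{lem:first}, uniformly in $T$ and $T'$,
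\begin{equation}\label{eq:Y}
 \frac{\E[F_TF_{T'}]}{(\E F_T)^2}=(1+o(1))\,\lambda^m\ee^{-2\lambda}\,Y,\qquad\text{where }
 Y=k^{-2}\,\E_\mu\bigl[\Psi(x)\Psi(x')\one_\cE\,\ee^{I+2\lambda}\bigr].
\end{equation}

To expand $I$, we need some facts about the multigraph $\Gamma$ whose nodes are the sites and whose links are the red and blue constraints. Call a site \emph{generic} if its endpoints are regular and at distance more than $40$ in $M$. All but $O(n(1+b))$ sites are generic.

\begin{lemma}\label{lem:geometry}
The multigraph $\Gamma$ has the following properties.
\begin{enumerate}
\item[(a)] Only $O(h)$ pairs of pinned sites are linked to each other or to the same free site.
\item[(b)] With $O(h)$ exceptions, two parallel links are the same inequality, and come from two common edges of equal sign.
\item[(c)] Only $O(b^2)$ sites lie on cycles of length at most four.
\item[(d)] Let $e$ be a generic site, or a pinned site with regular endpoints. Then the walks of length at most four from $e$ form a tree whose other sites are free. If $e$ is generic, distinct constraints in this tree involve disjoint sets of tour-edges. The same is true, for pinned $e$, of the constraints along a path starting at $e$.
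\end{enumerate}
\end{lemma}

\begin{proof}
Two linked pinned sites lie on a square of $M$. If a pinned site $e$ is linked to a free site $f$, then $M$ joins the endpoints of $f$ by a path of length three with middle edge $e$. Two such paths contain a cycle of length at most six. This proves (a).

Parallel links at $e=\{i,j\}$ mean that $Te=(T')^se$ with $s=\pm1$. If $Ti=(T')^si$ and $Tj=(T')^sj$, we are in the situation described in (b). Otherwise $i,Ti,j,Tj$ is a square of $M$.

A non-backtracking walk in $\Gamma$ applies a reduced word in $T^{\pm1}$ and $(T')^{\pm1}$ to both endpoints of a site. Near a regular vertex, such a word traces a path in a tree. If the walk is closed, then the square of the word fixes both endpoints, and this square reduces to a nonempty word. So both endpoints of a site on a short cycle are irregular, which gives (c).

In (d), the two endpoints of $e$ move along paths in disjoint trees. This is clear for generic $e$. For pinned $e$, the first step moves both endpoints away from $e$, so they stay on different sides of $e$ and at distance at least three. In both cases, distinct words lead to distinct sites outside $M$, and distinct steps use distinct tour-edges.
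\end{proof}

For $e=\{i,j\}$, let
\[
 \ell_e(y)=-\phi(y)-(x_i+x_j-y)_+-(\bar x_i+\bar x_j-y)_+ .
\]
If $e$ is a chord of $T$ with weight $y$, then the three red factors at $e$, integrated against $\nu$ in their other sites, add up to $\eps\ell_e(y)$. When the four tour weights are independent with law $\rho$, we have $\E\ell_e=-\phi-2u=-2\rho$. In that case, let $L=\E\,\ell_e(X)^2$, with $X$ independent of these weights. Define
\begin{align*}
 J&=\eps^3\sum_e\ip{\ell_e}{\ell'_e}+\eps\sum_{e\in T'\setminus T}\ell_e(y_e)+\eps\sum_{e\in T\setminus T'}\ell'_e(y_e),\\
 D&=\frac{\eps^2}2\sum_{\{e,f\}}(y_e+y_f)^2 .
\end{align*}
The first sum in $J$ runs over all edges. The sum in $D$ runs over pairs of distinct common edges of equal sign.

\begin{lemma}\label{lem:I}
There is a local sum $V$ with $\eps\E_\mu V=4-L+O((1+b)/n)$ such that
\[
 I\le J+D+\eps V+\tO\bigl(\eps(1+h)+\eps^3m^2\bigr).
\]
\end{lemma}

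\begin{proof}
Expand the three logarithms in $I$ by Lemma~\ref{lem:cluster}. Clusters of a single colour that avoid $T\triangle T'$ cancel. Three kinds of clusters remain. Note that errors $\tO(\eps^2b)$ and $\tO(\eps^3b^2)$ are within the stated bound.

\begin{description}
\item[\boldmath Clusters of $\Xi_T$ or $\Xi_{T'}$ that meet $T\triangle T'$.]
Those of order at least three contribute $\tO(n\eps^3)$. The others are single factors. At a cost of $\tO(\eps^2b)$, we keep only the factors at edges of $T\triangle T'$ with regular endpoints. We put them into $\eps V$, with a minus sign.

\item[\boldmath Clusters of $\Xi$ with a pinned site.]
Those of order at least three again contribute $\tO(n\eps^3)$. By Lemma~\ref{lem:geometry}(a), those of order one give the last two sums in $J$, up to $\tO(\eps h)$. Among those of order two, we discard the ones that contain a pinned site with an irregular endpoint, at a cost of $\tO(\eps^2b)$. By Lemma~\ref{lem:geometry}(d), each of the others has one pinned site and two factors, counted with multiplicity. We put them into $\eps V$.

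\item[\boldmath Clusters of $\Xi$ with both colours and no pinned site.]
Those of order at least five contribute $\tO(n^2\eps^5)$. Those of order two are pairs of parallel links, and contribute at most $D+\tO(\eps^2h)$ by Lemma~\ref{lem:geometry}(b). Those of order three or four that contain a cycle of $\Gamma$ contribute $\tO(\eps^3b^2)$ by Lemma~\ref{lem:geometry}(c).

In the remaining clusters, a polymer with $j$ factors has order $j+1$. Order three therefore means a red and a blue factor with one common site. These clusters give the first sum in $J$, up to $\tO(\eps^3(n+b^2))$. Of order four, we keep the clusters that contain a generic site and put them into $\eps V$. This costs $\tO(\eps^4n(1+b))$.
\end{description}

It remains to compute $\eps\E_\mu V$. By Lemma~\ref{lem:geometry}(d), we may average the factors over their tour weights separately. After averaging, attaching a factor of a given colour to a site of weight $y$ multiplies by $-2\eps\rho(y)$. A constraint becomes the kernel $-\Prob(y+z<X+X')$, whose integral against $\rho(y)\rho(z)$ is $-\frac12$. Let $\eps^2\ell^{(2)}(y)$ be the averaged sum of the red two-factor polymers containing a given site of weight $y$, with their other sites integrated out.

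Up to the stated error, we may count $n$ pinned sites in $T'\setminus T$, $n^2/2$ free sites, and $n^2/2$ red constraints. The expected contributions are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{9.3cm}l}
\hline
a single factor of $\Xi_T$ at a site of $T'\setminus T$ & $-n\eps^2(-2)=2$\\
two red one-factor polymers at a pinned site $e$, which add up to $-\frac12\eps^2\ell_e(y_e)^2$ & $-L/2$\\
a red two-factor polymer containing a pinned site & $\ip{\ell^{(2)}}{\rho}$\\
a red constraint at a pinned site, with a blue factor at its other site & $2n\eps^2(-\frac12)(-2)=2$\\
a red two-factor polymer with a blue factor attached, on free sites & $\frac{n^2}2\eps^4\ip{\ell^{(2)}}{-2\rho}=-\ip{\ell^{(2)}}{\rho}$\\
a red constraint with a blue factor at each end, on free sites & $\frac{n^2}2\eps^4(-\frac12)(-2)^2=-1$\\
\hline
\end{tabular}
\end{center}
These add up to $3-L/2$, and so do the same terms with the colours exchanged. The only clusters not yet listed consist of a red and a blue one-factor polymer with a common free site. They contribute $-\frac{n^2}2\eps^4(-2)^2=-2$. The total is $4-L$.
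\end{proof}

\subsection{Averaging over the Tour-Edges}

We call a sequence of pairs $(T,T')$, indexed by $n$, \emph{typical} if
\begin{itemize}
\item $h=O(1)$,
\item there are $(r+o(1))\sqrt n$ common edges of each sign, and
\item only $O(1)$ pairs of distinct common edges share a vertex or are joined by an edge of $M$.
\end{itemize}

\begin{lemma}\label{lem:Y}
The quantity $Y$ in~\eqref{eq:Y} satisfies the following bounds.
\begin{enumerate}
\item[(a)] For all pairs, $Y\le C^m\ee^{\tO(\sqrt n)}$.
\item[(b)] If $m\le n^{2/3}$, then $Y\le\ee^{C(1+h+m^2/n)}$.
\item[(c)] Along a typical sequence, $Y\le\ee^{4+2r^2+\tau^2}\mu(\cE)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every local sum is $\tO(\sqrt n)$, and $D\le\sum_{e\in T\cap T'}y_e^2$. Since $\int\rho(y)^2\ee^{y^2}\dd y$ is finite, (a) follows from~\eqref{eq:logR} and Lemma~\ref{lem:I}.

For (b), note that $J$ is a local sum. At a generic site, $\E_\mu\ip{\ell_e}{\ell'_e}=4r$. At a pinned site with regular endpoints, the term of $J$ has mean $-2\eps r$. So $\E_\mu J=-2\lambda+O(\eps(1+b))$. Inequality~\eqref{eq:holder} with $\Delta=2m+1$ gives $\log\E_\mu\ee^{qD}=O(m^2/n+m^3/n^2)$ for fixed $q>0$. The error in Lemma~\ref{lem:I} is $o(1+h)$, and $\eps m\le1+m^2/n$. H\"older's inequality with Lemmas~\ref{lem:local}(a) and~\ref{lem:R} now gives (b).

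Consider a typical sequence. The same estimates show that $\Psi(x)\Psi(x')\exp(2\lambda+J+D+\eps V)$ has bounded second moment, so it suffices to find its limit in distribution. We have $\eps V=4-L+o_P(1)$. Also $\E_\mu D\to\tau_4^2$ and $\Var D=O(m^3\eps^4)\to0$.

To treat $J$, define
\begin{gather*}
 v(x)=\ip{u_x}{\rho},\qquad\chi(x,z)=\ip{u_x}{u_z},\qquad U_i=u_{x_i}+u_{\bar x_i},\\
 \zeta(x,z;y)=(x+z-y)_+-u(y)-u_x(y)-u_z(y).
\end{gather*}
The functions $v$, $\chi$ and $\zeta$ have mean zero under $\rho$ in each of the arguments $x$ and $z$. For $e=\{i,j\}$,
\begin{equation}\label{eq:ell}
 \ell_e=-2\rho-U_i-U_j-\zeta(x_i,x_j;\cdot)-\zeta(\bar x_i,\bar x_j;\cdot).
\end{equation}
Apply Lemma~\ref{lem:local}(c) with $\xi_i=(\bar x_i,x_i,\bar x_i',x_i')$. The first sum in $J$ becomes
\[
 2\lambda+\eps\sum_i\bigl(2\ip{\rho}{U_i+U_i'}+\ip{U_i}{U_i'}\bigr)+o_P(1).
\]
Inserting~\eqref{eq:ell} in the other two sums gives $J+2\lambda=\hat J+o_P(1)$, where
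\begin{equation}\label{eq:Jhat}
 \hat J=4\lambda-2\eps\sum_{e\in T\triangle T'}\rho(y_e)+\eps\sum_{(i,e,f)}\eta_{ef}-\eps\sum\zeta .
\end{equation}
The last sum contains the two $\zeta$-terms of each pinned site, evaluated at the weight of that site. The middle sum runs over the $4n$ triples with $e\in T$, $f\in T'$ and $i\in e\cap f$, and
\[
 \eta_{ef}=\chi(y_e,y_f)+v(y_e)+v(y_f)-\one[f\notin T]\,u_{y_e}(y_f)-\one[e\notin T']\,u_{y_f}(y_e).
\]

\emph{The mean of $\hat J$.}
A term $\eta_{ef}$ has mean zero unless $e$ and $f$ are both common. A $\zeta$-term has mean zero unless its first two arguments both come from common edges. By typicality, all but $O(1)$ of these exceptions are the $2m$ triples with $e=f$. Since $\eps m\to2r$,
\begin{align*}
 \E_\mu\hat J&=4\eps mr+\frac{2\eps m}r\int\rho(y)^2\bigl(\chi(y,y)+2v(y)\bigr)\dd y+o(1)\\
 &\longrightarrow8r^2+4\|A\|^2+8\ip PA .
\end{align*}

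\emph{The variance of $\hat J$.}
The $O(\sqrt n)$ terms near irregular vertices do not affect limiting covariances. The other terms of~\eqref{eq:Jhat} are pairwise uncorrelated. Indeed, each $\eta$-term or $\zeta$-term has mean zero in each of two of its variables. Since $M$ is locally a tree, of any two such terms, one has such a variable that the other does not involve. The same argument applies to their covariances with the terms $\rho(y_e)$. Therefore
\[
 \Var\hat J\longrightarrow8\Var\rho(X)+4\E\eta^2+4\E\zeta^2,
\]
where all arguments are independent with law $\rho$, and
\[
 \eta=\chi(X,X')-\bigl(u_X(X')-v(X)\bigr)-\bigl(u_{X'}(X)-v(X')\bigr).
\]
The definitions give
\begin{align*}
 \E\chi(X,X')^2&=\|B\|^2,&\E v(X)^2&=\ip PB,\\
 \E[u_X(X')u_{X'}(X)]&=\ip A{A^*},&\E[\chi(X,X')u_X(X')]&=\ip AB .
\end{align*}
From these identities and from~\eqref{eq:ell},
\begin{align*}
 \E\eta^2&=\|B\|^2+2\E u_X(X')^2-2\ip PB+2\ip A{A^*}-4\ip AB,\\
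 L&=4\E\rho(X)^2+4\E u_X(X')^2+2\E\zeta^2 .
\end{align*}
As $\E\rho(X)=r=\|P\|$, we conclude that
\begin{align}
 \E_\mu\hat J+\tfrac12\Var\hat J-L\longrightarrow{}&4r^2+4\|A\|^2+8\ip PA+2\|B\|^2-4\ip PB+4\ip A{A^*}-8\ip AB\notag\\
 ={}&2r^2+2\|B-P-A-A^*\|^2=2r^2+\tau_2^2 .\label{eq:identity}
\end{align}

\emph{The factors $\Psi$.}
Write $G=\eps\sum_ig(\bar x_i,x_i)$ with a vector-valued function $g$, and let
\[
 \alpha=2\,\E\bigl[(g(X,X')+g(X',X))\rho(X)\bigr].
\]
Since the common edges have density $\rho^2/r$, we have $\E_\mu G\to\alpha$. Away from irregular vertices, the terms of $G$ are uncorrelated with those of $G'$ and with the $\eta$- and $\zeta$-terms. The covariance of $G$ and $\hat J$ thus comes from the first sum in~\eqref{eq:Jhat}, and tends to $-\alpha$. The same holds for $G'$.

By Lemma~\ref{lem:local}(b), $(G,G',\hat J)$ has a normal limit. Weighting this limit by the exponential of its last coordinate shifts the means of the first two blocks from $\alpha$ to zero. They then become independent copies of $(N_1,N_2)$. The event $\cE$ depends on $O(1)$ weights, so it is asymptotically independent of $(G,G',\hat J)$. By Lemma~\ref{lem:R},
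\[
 Y\le\mu(\cE)\exp\bigl(\E_\mu\hat J+\tfrac12\Var\hat J+\tau_4^2+4-L\bigr)+o(1).
\]
Together with~\eqref{eq:identity}, this proves (c).
\end{proof}

\subsection{Averaging over Pairs of Tours}\label{sec:pairs}

\begin{lemma}\label{lem:second}
We have $\limsup\E W^2\le\ee^{\tau^2}$.
\end{lemma}

\begin{proof}
Fix $T$ and let $T'$ be uniformly random. By~\eqref{eq:Y}, we must bound $\E[\lambda^m\ee^{-2\lambda}Y]$. A set of $s<n$ arcs that forms vertex-disjoint directed paths lies in $T'$ with probability $(n-1-s)!/(n-1)!$. Consequently, any set of $s$ arcs lies in $T'$ with probability at most $n^{-s}\ee^{Cs^2/n}$.

\emph{Atypical pairs.}
There are at most $(2n)^j/j!$ ways to choose and orient $j$ edges of $T$. A cycle of length at most $50$ has some number $s\ge1$ of edges outside $T$. There are $O(n^s)$ such cycles, with these edges oriented, because the other edges form $s$ short paths of $T$. A union bound gives, for $j,l\le n$,
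\begin{equation}\label{eq:tail}
 \Prob(m=j,\ h=l)\le\frac{2^j}{j!}\cdot\frac{C^l}{l!}\cdot\ee^{Cj^2/n}.
\end{equation}
By Lemma~\ref{lem:Y}(a), the pairs with $m>n^{2/3}$ contribute at most $\ee^{\tO(\sqrt n)}\sum_{j>n^{2/3}}(C\sqrt n)^j/j!=o(1)$. By Lemma~\ref{lem:Y}(b), the pairs with $m=j\le n^{2/3}$ and $h=l$ contribute at most
\[
 C\,\ee^{-2\lambda}\frac{(2\lambda)^j}{j!}\,\ee^{Cj^2/n}\cdot\frac{C^l}{l!}.
\]
If $C_0$ is a large constant and $j>C_0\sqrt n$, then $(2\lambda)^j\ee^{Cj}/j!\le2^{-j}$. So these terms add up to $o(1)$. The terms with $j\le C_0\sqrt n$ and $l>l_0$ have a sum that tends to zero as $l_0\to\infty$, uniformly in $n$. We may thus restrict attention to $m\le C_0\sqrt n$ and $h\le l_0$, where $Y$ is bounded.

\emph{Weighting by the overlap.}
Let $\Prob^*$ be the law of $T'$ weighted by $\lambda^m$. We have $\lambda^m=\sum_\cC(\lambda-1)^{|\cC|}\one[\cC\subseteq T']$, where $\cC$ runs over the sets of oriented edges of $T$. Let $\iota_j$ be the number of adjacent pairs in a uniformly random set of $j$ edges of $T$. Adjacent edges must be oriented consistently, so the sets of size $j<n$ contribute
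\[
 (\lambda-1)^j\binom nj2^j\,\E[2^{-\iota_j}]\,\frac{(n-1-j)!}{(n-1)!}
 =\frac{(2\lambda-2)^j}{j!}\cdot\frac n{n-j}\cdot\E[2^{-\iota_j}]
\]
to $\E\lambda^m$. The sets of size $n$ are negligible, and the sum is dominated by $j=(2r+o(1))\sqrt n$. For such $j$, the factorial moments of $\iota_j$ converge to those of a Poisson variable with mean $4r^2$. Hence
\begin{equation}\label{eq:overlap}
 \ee^{-2\lambda}\,\E\lambda^m\longrightarrow\ee^{-2-2r^2}.
\end{equation}

We can sample from $\Prob^*$ by first choosing $\cC$ in proportion to its contribution, and then choosing $T'$ uniformly among the tours containing $\cC$. By the above, $\cC$ has $(2r+o_P(1))\sqrt n$ edges, its paths are oriented independently and uniformly, and $O_P(1)$ pairs of its edges are within distance one on $T$.

Given such a set $\cC$, any fixed number $s$ of further arcs lie in $T'$ with probability at most $(1+o(1))n^{-s}$. Equality holds if the arcs are vertex-disjoint from each other and from $\cC$. Three counts therefore have bounded expectation: the common edges outside $\cC$, the short cycles of $M$, and the edges of $T'\setminus T$ that join two edges of $\cC$. So the conditions for a typical sequence hold in probability under $\Prob^*$. By Lemma~\ref{lem:Y}(c) and~\eqref{eq:overlap},
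\[
 \limsup\E W^2\le\ee^{2+\tau^2}\limsup\E^*\mu(\cE).
\]

\emph{The event $\cE$.}
Consider the squares that avoid the vertices of $\cC$ and alternate between two edges of $T$ and two edges of $T'\setminus T$. Such a square is a red constraint if its $T'$-edges join the two $T$-arcs tail to tail and head to head. It is a blue constraint under the symmetric condition. Two edges of $T$ can be joined in two ways, and the joining edges can be oriented in four ways. So there are $(1+o(1))n^2$ candidates for each of the types ``red only'', ``blue only'' and ``both''. Each candidate is present with probability $(1+o(1))n^{-2}$.

A union of distinct candidates that are not vertex-disjoint, with $s$ arcs in total, contains fewer than $s$ maximal paths of $T$. It therefore has $O(n^{s-1})$ placements. By the method of factorial moments, the three counts converge to independent Poisson variables with mean one. With high probability, these squares are vertex-disjoint and contain no common edge.

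Under $\mu$, a square of one colour then satisfies its constraint with probability $\frac12$. A square of both colours imposes two opposite inequalities, which hold together with probability zero. Thus $\limsup\E^*\mu(\cE)\le\ee^{-1/2}\ee^{-1/2}\ee^{-1}=\ee^{-2}$, and the lemma follows.
\end{proof}

\subsection{Wedges and Squares}\label{sec:planted}

We first find the limit of $S$ for independent weights.

\begin{lemma}\label{lem:null}
If the weights are independent with law $\nu$, then $S\to\cN(0,\tau^2)$ in distribution.
\end{lemma}

\begin{proof}
There are $(1+o(1))n^3/2$ wedges and $(1+o(1))n^4/8$ squares. If $H$ has $d$ edges, then $\E s_H^2=\eps^{4+d}(\|\kappa_d\|^2+o(1))$. So $\sum_H\E s_H^2\to\tau^2$.

Expand $\E S^j$ as a sum over tuples $(H_1,\dots,H_j)$. Let $d_i$ and $d_e$ count the graphs of the tuple that contain the vertex $i$ and the edge $e$. A term vanishes unless $d_e\ge2$ for every edge of the union. By~\eqref{eq:decay}, the tuples of a given shape, with $n_V$ vertices and $n_E$ edges in their union, contribute $O(\eps^{2j+n_E-2n_V})$.

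Wedges and squares both satisfy $|V(H)|-\frac12|E(H)|=2$. They have maximum degree two, which implies $\sum_{e\ni i}(d_e-2)\le2(d_i-2)$. Therefore
\[
 2j+n_E-2n_V=\sum_i(d_i-2)-\frac12\sum_e(d_e-2)\ge\frac12\sum_i(d_i-2).
\]
So only shapes with all $d_i=2$ survive. In such a shape, two graphs that share a vertex share all their edges at that vertex, and hence coincide. The tuple thus splits into vertex-disjoint pairs of equal graphs, and the moments converge to those of $\cN(0,\tau^2)$.
\end{proof}

Now fix $T$ and $x\in[0,\Lambda]^n$. Let $Q_x$ be the conditional law of the weights given $x$, reweighted by $\Theta\one_T$.

\begin{lemma}\label{lem:planted}
Let $x$ be standard with all entries of law $\rho$, and let $N\sim\cN(0,\tau^2)$. For every bounded continuous $f$, we have $\E_{Q_x}f(S)\to\E f(N+\tau^2)$ in probability.
\end{lemma}

\begin{proof}
We couple independent weights $y$ with weights $y^*$ whose law is close to $Q_x$, and show that $S(y^*)-S(y)\to\tau^2$ in probability. The claim then follows from Lemma~\ref{lem:null}. Until the last step, $x$ is fixed and all estimates are uniform in $x$.

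\emph{Local marginals.}
Given all other weights, the $Q_x$-density of a chord $e$ with respect to $\nu$ is proportional to $(1-\eps\phi(y))\one[y\ge s]$, for a threshold $s\in[0,2\Lambda]$. The threshold depends only on the neighbours $Te$ and $T^{-1}e$, and it is zero if both have weight above $2\Lambda$. This density is at most $2$, and the law is within distance $\tO(\eps)$ of $\nu$.

In particular, a chord has weight below $2\Lambda$ with probability $\tO(\eps)$. Conditioning on all chords other than $e=\{i,j\}$ and $Te$ shows that these two have joint density
\begin{equation}\label{eq:two}
 \one[y+z\ge x_i+x_j]+\tO(\eps)
\end{equation}
with respect to $\nu\otimes\nu$. Similarly, if we delete $e$ and its two constraints, then each of its neighbours has density $1+\tO(\eps)$, and their joint density is bounded. Reinserting $e$ shows that its own density is
\begin{equation}\label{eq:one}
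 1+\eps\ell_e(y)+\tO(\eps^2).
\end{equation}

\emph{The coupling.}
Split the chords into three classes so that no constraint lies within a class. A \emph{sweep} resamples the chords from their conditional laws, one class after another, with independent randomness at each chord. Start with all chords at weight $\sqrt n$, and let $y^*$ be the result of five sweeps.

Couple this process with a copy started from $Q_x$. A resampled chord can differ between the copies only if a neighbour differs, and then it does so with probability $\tO(\eps)$. After five sweeps, each chord differs with probability $\tO(\eps^5)$. So the law of $y^*$ is within distance $\tO(n^2\eps^5)=o(1)$ of $Q_x$. Its one- and two-chord marginals are within distance $\tO(\eps^5)$ of~\eqref{eq:one} and~\eqref{eq:two}.

In the last sweep, draw each $y^*_e$ together with $y_e\sim\nu$ from a maximal coupling. On tour-edges, $y^*$ is given by $x$ and we draw $y_e\sim\nu$ independently. Then the $y_e$ are independent with law $\nu$. For a chord, $\Prob(y_e\ne y_e^*)=\tO(\eps^2)$: the threshold is positive with probability $\tO(\eps)$, and otherwise the two laws are within distance $O(\eps^2)$. The pair $(y_e,y_e^*)$ depends only on the randomness at the chords $T^je$ with $|j|\le15$.

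\emph{Blocks.}
Consider a graph $H$, or a union $H\cup H'$ of two wedges or two squares. Group its vertices into \emph{classes} by the transitive closure of being within distance $30$ on $T$. Group its chords into \emph{blocks} by the transitive closure of $e\sim T^je$ for $|j|\le30$. Different blocks are independent, and all chords of a block join the same two classes.

Let the \emph{quotient} be the multigraph, possibly with loops, whose $n_V$ nodes are the classes and whose $n_E$ edges are the blocks. Each shape has $O(\eps^{-2n_V})$ placements. If the quotient is connected, let $n_C=n_E-n_V+1\ge0$ be its cycle rank.

The expectation of $s_H$ or of $s_Hs_{H'}$, with each factor evaluated at $y$ or $y^*$, is an integral against a product of signed measures. There is one measure for each block and one for each tour-edge. By~\eqref{eq:decay}, it suffices to bound each of them in the norm $\int\ee^{-\sum z_i}\dd|\cdot|$. We have the following bounds.
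\begin{itemize}
\item A tour-edge gives $O(1)$.
\item A block of $j$ distinct chords gives $O(\eps^j)$. Indeed, $y_e$ and $y_e^*$ have density at most $2$ given everything drawn before them.
\item A block consisting of one chord that occurs only once gives $\tO(\eps^2)$, by~\eqref{eq:one}.
\end{itemize}

\emph{The variance.}
Let $\Delta_H=s_H(y^*)-s_H(y)$. The covariance of $\Delta_H$ and $\Delta_{H'}$ vanishes unless the quotient of $H\cup H'$ is connected. Let $s$ be the number of blocks that consist of one chord lying in both graphs. The pairs of a given shape contribute
\[
 \tO\bigl(\eps^{4-2n_V+2n_E-s}\bigr)=\tO\bigl(\eps^{2+2n_C-s}\bigr).
\]
This is $o(1)$ if $s\le1$. If $H$ is a square and $s\in\{2,3\}$, then $H$ is a closed walk in the quotient that uses some block exactly once. So $n_C\ge1$, and the contribution is again $o(1)$.

In the remaining case, $H=H'$ and its edges are chords in different blocks. Then $\Delta_H=0$ unless $y_e\ne y^*_e$ for some $e\in H$. This replaces one factor $\eps$ by $\tO(\eps^2)$, so these terms contribute $\tO(\eps)$. Thus $S_2(y^*)-S_2(y)$ and $S_4(y^*)-S_4(y)$ both have variance $o(1)$.

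\emph{The mean.}
We have $\E S(y)=0$. A shape contributes $\tO(\eps^{2n_C})$ to $\E S(y^*)$, so only shapes whose quotient is a tree matter.

For a square, every block is then traversed at least twice. Chords in a block that is not a loop are vertex-disjoint, so each block is a pair of opposite sides. A closed walk in a tree cannot alternate between two different edges. Hence there is exactly one block, and the other two sides are tour-edges. So the square has vertices $i,Ti,Tj,j$. By~\eqref{eq:two} and~\eqref{eq:one}, the measure of its block is $-\eps^2\one[y+z<x_i+x_j]\dd y\dd z$, up to an error of norm $\tO(\eps^3)$. Therefore
\[
 \E S_4(y^*)=\frac1{n^2}\sum_{i<j}\rho(x_i)\rho(x_j)(x_i+x_j)^2+o(1).
\]

For a wedge whose quotient is a tree, each chord $e$ is its own block. Its measure is $\eps^2\ell_e(y)\dd y$, up to an error of norm $\tO(\eps^3)$. Let $\bar\ell_i=\frac1n\sum_{j\ne i}\ell_{\{i,j\}}$. Sorting the wedges by their centre and their number of chords gives
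\[
 \E S_2(y^*)=\frac1n\sum_i\Bigl(\kappa_2(\bar x_i,x_i)+\ip{\kappa_2(\bar x_i,\cdot)+\kappa_2(x_i,\cdot)}{\bar\ell_i}+\tfrac12\ip{\kappa_2}{\bar\ell_i\otimes\bar\ell_i}\Bigr)+o(1).
\]

Finally, let $x$ be random. Both expressions are averages, over pairs or triples of vertices, of functions of polynomial growth. Their variances are $O(1/n)$. The first therefore tends to $\tau_4^2$ in probability. By~\eqref{eq:ell} and the symmetry of $\kappa_2$, the second tends to
\[
 \bigl\langle\kappa_2,\;P+2(-2P-A)+\tfrac12(4P+2B)\bigr\rangle=\ip{\kappa_2}{B-P-A-A^*}=\tau_2^2 .\qedhere
\]
\end{proof}

\subsection{Combining the Estimates}

\begin{lemma}\label{lem:W}
We have $W=(1+o_P(1))\,\ee^{S-\tau^2/2}$.
\end{lemma}

\begin{proof}
Let $N\sim\cN(0,\tau^2)$ and $f(s)=\min(\ee^{s-\tau^2/2},q)$ for a constant $q>0$. By symmetry and~\eqref{eq:R},
\[
 \E[Wf(S)]=\frac{\E[\Psi(x)\,\E_{Q_x}f(S)]}{\E\Psi(x)},
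\]
where $x$ is standard with entries of law $\rho$. Since $\Psi$ has bounded second moment, Lemma~\ref{lem:planted} shows that this tends to $\E f(N+\tau^2)=\E[\ee^{N-\tau^2/2}f(N)]$. With Lemmas~\ref{lem:second} and~\ref{lem:null},
\begin{align*}
 \limsup\E(W-f(S))^2&\le\ee^{\tau^2}-2\E[\ee^{N-\tau^2/2}f(N)]+\E f(N)^2\\
 &=\E\bigl(\ee^{N-\tau^2/2}-f(N)\bigr)^2 .
\end{align*}
The right side tends to zero as $q\to\infty$. Since $S$ is bounded in probability, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:length}]
By Lemma~\ref{lem:first} and Markov's inequality, dropping the condition $\max_ix_i\le\Lambda$ changes $W$ by $o_P(1)$. Summing over undirected tours, Lemma~\ref{lem:W} gives
\begin{equation}\label{eq:final}
 \Theta\sum_{T\text{ 2-optimal}}\psi\bigl(w(T)-a\sqrt n\bigr)
 =(k_1(\psi)+o_P(1))\,\tfrac12(n-1)!\,(\eps\theta)^n\,\ee^{(\beta-\sigma^2)\sqrt n}\,\ee^{S-\tau^2/2}.
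\end{equation}
The sum $-\log\Theta-S_1$ has independent terms and variance $O(n^2\eps^5)=o(1)$. Computing its mean by Taylor expansion, we get
\[
 -\log\Theta=S_1+\tfrac12\sigma^2\sqrt n+\tfrac16\int\phi^3+o_P(1).
\]
Take $\psi=1$ in~\eqref{eq:final} and use~\eqref{eq:stirling}. This proves the formula in Theorem~\ref{thm:main}, with
\[
 K'=\tfrac12(2\pi)^{1/4}\,k_1(1)\exp\Bigl(\tfrac16\int\phi^3-\tfrac12\tau^2\Bigr).
\]
The sum $S_1$ has independent terms of size $O(\eps)$, mean $o(1)$ and variance $(\sigma^2+o(1))\sqrt n$. So the central limit theorem applies to it. Lemma~\ref{lem:null} and Theorem~\ref{thm:mean} give the remaining claims of Theorem~\ref{thm:main}.

Now divide~\eqref{eq:final} by the same formula with $\psi=1$. The average of $\psi(w(T)-a\sqrt n)$ over the 2-optimal tours tends to $k_1(\psi)/k_1(1)$ in probability. This is the mean of $\psi(N_1)$ after weighting by $\exp(-\frac12N_1^2+N_2)$. If $\Sigma$ is the covariance matrix of $(N_1,N_2)$, the weighted law of $N_1$ is normal with mean $a_0=\Sigma_{12}/(1+\Sigma_{11})$ and variance $\Sigma_{11}/(1+\Sigma_{11})$. Since $\Sigma_{11}=\Var X=1-2a^2$, Theorem~\ref{thm:length} follows.
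\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Evaluate the formula in Theorem~\ref{thm:main}. The sum $S_1+S_2+S_4$ has $O(n^4)$ terms. These terms and the constants are given by integrals of bounded dimension, with explicit, piecewise smooth and exponentially decaying integrands. Bisection for $a$ and Riemann sums compute each of them to within $n^{-5}$ in polynomial time. This determines the logarithm of the formula to within $o(1)$.
\end{proof}

\section{Discussion}

Each part of the formulas has a simple source. The factor $c^n\sqrt{n!}$ comes from single constraints, and $\ee^{\beta\sqrt n}$ comes from pairs of constraints that share a chord. The fluctuations of order $n^{1/4}$ in $\log Z_n$ depend only on the multiset of weights. How the weights are arranged on the graph changes $Z_n$ only by a factor that is bounded in probability, and wedges and squares account for this factor.

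\paragraph{Limitations.}
We treat only uniform weights, and we give no rates of convergence. Corollary~\ref{cor:alg} is therefore not an approximation scheme: its error tends to zero as $n$ grows, but cannot be prescribed for a given $n$. Theorem~\ref{thm:length} concerns a uniformly chosen 2-optimal tour. The tour returned by a run of 2-opt need not have this distribution.

\paragraph{A conjecture.}
For the $k$-opt neighbourhood, the natural scale of a tour-edge is $n^{-(k-1)/k}$. There are about $n^{1+1/k}$ edges of this weight, and each should change the logarithm of the number of local optima by about $n^{-1/k}$. This heuristic suggests the following.

\begin{conjecture}
For each fixed $k\ge3$, the logarithm of the number of $k$-optimal tours, centred at its median and divided by $n^{(k-1)/(2k)}$, converges to a non-degenerate normal distribution.
\end{conjecture}

Our proof does not give this. For $k\ge3$ we expect the contribution of wedges to be unbounded, so that a factor like $\Theta$ would no longer keep the second moment bounded.

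\end{document}
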